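\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{THE SHARP THRESHOLD FOR PROMINENT PEAKS\\ IN HIGH MULTIPLICITY EVENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A peak of unknown position, width and shape is sought in a pseudo-rapidity distribution with $M$ bins and Poisson noise. It is shown that all peaks of local significance $Z$ can be told from apparent ones if $Z^2>(C_*+\epsilon)\ln M$, and that no method can do this if $Z^2<(C_*-\epsilon)\ln M$. The constant is fixed by the capacity of a Gaussian channel with decreasing inputs, and $2.64\le C_*\le4$. The threshold $2\ln M$, known for peaks of a given shape, is therefore unattainable. A multiresolution statistic reaches the new threshold, and its false alarm bound holds at every multiplicity. Selection of large Daubechies coefficients, with any finite set of mother wavelets, is found either to give coincidences in pure noise or to miss peaks with $Z^2$ of order $\ln^2M$.
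\end{abstract}

\section{Introduction}

A single nucleus-nucleus collision can produce enough particles for its pseudo-rapidity distribution to be examined by itself, and peaks in such distributions have long attracted attention~\cite{jacee,bp}. Statistical noise also makes peaks. To separate the two kinds, Biyajima, Suzuki and Ohsawa~\cite{bso} reconstructed JACEE events from the wavelet coefficients beyond $1.96$ or $2.58$ standard deviations. They called a peak prominent if it persisted for the Daubechies wavelets $D_4,D_6,D_8$ and $D_{10}$. No error probability was given. Poisson significances for Haar coefficients were worked out later~\cite{lprt}.

Sharp results are known when the shape is prescribed. Let $M$ be the number of bins and $Z$ the local significance. Multiscale scans find a peak of given shape at $Z^2\simeq2\ln M$, and this is optimal for the narrowest peaks~\cite{ds,adh,cw,rw}. Finite dictionaries of smooth shapes~\cite{sh} and smoothness classes~\cite{il} have also been treated. For an arbitrary unimodal shape in Gaussian noise, the risk bounds of Bellec~\cite{be}, which sharpen those of Ref.~\cite{cl}, imply that some multiple of $\ln M$ suffices. To our knowledge it was not known whether the best multiple is 2, or whether a sharp threshold exists.

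We settle both questions, for Poisson counts with at least one background particle per bin on average. The threshold is sharp, and the constant is larger than 2. The reason is that a peak may change its shape in each of about $\ln M$ octaves, so that the unknown shape costs as much, in order, as the unknown position.

In \S2 the model is set up and the selection of large coefficients is examined. In \S3 decreasing profiles and their capacity are prepared. The threshold is obtained in \S4, and \S5 contains concluding remarks.

\section{Wavelet transform and large coefficients}

The background is taken as known, and the bins are chosen to have equal background content $\mu\ge1$, as with the cumulative variable of Ref.~\cite{bg}. The counts $X_1,\dots,X_M$ are independent Poisson variables with means $\mu(1+g_i)$. Pure background is $g=0$. We call $g$ a \emph{peak} if, for some $m$,
\[
0\le g_1\le\cdots\le g_m\ge\cdots\ge g_M\ge0 .
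\]
Its \emph{width} is the number of bins with $g_i>0$. The likelihood ratio and the local significance~\cite{ccgv} are
\begin{equation}
\Lambda_g=\prod_i(1+g_i)^{X_i}e^{-\mu g_i},\qquad
Z^2(g)=2\E_g\ln\Lambda_g=2\mu\sum_ih(g_i),
\end{equation}
where $h(y)=(1+y)\ln(1+y)-y$. We shall use
\begin{equation}
\E_g\Lambda_{g'}=\exp\Big(\mu\sum_ig_ig'_i\Big).\label{cross}
\end{equation}
In all limits $M\to\infty$, the content $\mu$ may depend on $M$.

For $M=2^r$, let $\psi_{j,k}$ be the orthonormal vectors of the periodic discrete wavelet transform, and put
\[
\alpha_{j,k}=\sum_i\psi_{j,k}(i)\,x_i,\qquad x_i=(X_i-\mu)/\sqrt\mu .
\]
For pure background these have mean 0 and variance 1. A coefficient \emph{survives} if $|\alpha_{j,k}|>t$. This is the selection of Ref.~\cite{bso}, with the background values of the mean and variance. The choice $t^2=2\ln M$ is the universal threshold of Ref.~\cite{dj}.

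\begin{proposition}
Fix finitely many Daubechies wavelets, and let $\mu\ge\ln M$.

(i) If $t^2=o(\ln M)$, then, with probability tending to one, pure background has a bin at which every one of these wavelets has a surviving coefficient.

(ii) Let $0<\delta,w\le1$ and $t^2\ge\delta\ln M$. There is a peak of width at most $M^w$, with $Z^2$ at least a positive constant times $\ln^2M$, which no rule based on the surviving coefficients can distinguish from pure background as $M\to\infty$.
\end{proposition}

\begin{proof}
(i) Take a window of fixed length which contains, for each wavelet, the support of a finest-level vector that is nonzero at a chosen bin. Suppose that $x_i$ exceeds a large multiple of $t+1$ at that bin, and that $|x_i|\le1$ in the rest of the window. Then all these coefficients survive. By Stirling's formula this has probability at least $e^{-O(t^2+1)}=M^{-o(1)}$. The number of disjoint, hence independent, windows is proportional to $M$.

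(ii) The iteration for the Daubechies scaling functions converges uniformly~\cite{da}. Hence there is $K\ge1$ such that each $\psi_{j,k}$, if supported on $s$ bins, has entries of modulus at most $K/\sqrt s$. Put $t_0^2=\delta\ln M$, $\eta=\min(w,\delta/20)$, $\beta=t_0/(4K)$, and
\[
g_i=\beta/\sqrt{\mu i}\quad(i\le M^\eta),\qquad g_i=0\quad\text{otherwise}.
\]
Then $g_i\le1$ and $Z^2\ge\frac12\mu\sum g_i^2\ge\frac12\beta^2\eta\ln M$, which has the stated order.

Every coefficient has variance at most 2 and mean of modulus at most $(K/\sqrt s)\,2\beta\sqrt s=t_0/2$. By Bernstein's inequality it survives with probability at most $2e^{-t_0^2/18}$, with or without the peak. Only $O(M^\eta)$ vectors meet the support of $g$, so with probability tending to one none of their coefficients survives. Couple the two events by using the same counts outside that support. All other coefficients then coincide.
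\end{proof}

\section{Decreasing profiles and their capacity}

We prepare here four lemmas for \S4. Each side of a peak is a decreasing sequence $g_1\ge g_2\ge\cdots\ge0$, eventually zero, with positions counted from the top.

Fix an integer $q$. The first $q$ positions form the \emph{core}, and each is a block by itself. For $j=0,1,\dots$, cut the positions $q2^j<u\le q2^{j+1}$ into $q$ blocks of $2^j$ bins. The block counts are, up to normalization, Haar scaling coefficients in a cone about the top. Such geometric blocks go back to Birg\'e~\cite{bi}. Let $\bar g$ be obtained by lowering $g$ to its minimum on each block.

\begin{lemma}\label{round}
If $F$ is increasing and $F(0)=0$, then $\sum_uF(\bar g_u)\ge(1-1/q)\sum_uF(g_u)$.
\end{lemma}

\begin{proof}
Put $\Delta_j=F(g_{q2^j})-F(g_{q2^{j+1}})$. The losses in the blocks of level $j$ telescope to at most $2^j\Delta_j$. On the other hand $\sum_uF(g_u)\ge\sum_jq2^j\Delta_j$.
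\end{proof}

Next let $n\ge2$ and $\ell=\ln n$. Call $\theta\in\mathbb R^n$ \emph{admissible} if
\[
\theta_1\ge\cdots\ge\theta_n\ge0,\qquad\|\theta\|\le\ell^2 .
\]
Let $G_\theta$ be the law of $Y=\theta+\xi$, with $\xi$ standard normal. For a finitely supported law $\pi$ of $\theta$, let $G_\pi$ be the mixture, $W_\pi=dG_\pi/dG_0$, and $I(\pi)$ the mutual information between $\theta$ and $Y$. Write $D$ for relative entropy. For every law $Q$,
\begin{equation}
I(\pi)\le\E_\pi D(G_\theta\|Q),\qquad
D(G_\pi\|G_0)=\tfrac12\E_\pi\|\theta\|^2-I(\pi).\label{info}
\end{equation}
We also use two standard facts. The information is subadditive over orthogonal components of $Y$. A component of dimension $d$ and mean signal energy $A$ carries at most $\frac d2\ln(1+A/d)\le A/2$.

The capacity per unit of logarithmic scale is
\begin{equation}
c_n(P)=\ell^{-1}\sup\{I(\pi):\ \pi\text{ on admissible vectors},\ \E_\pi\|\theta\|^2\le P\ell\}.
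\end{equation}
It is bounded, concave and nondecreasing, with $0\le c_n(P)\le P/2$. Thus $P-2c_n(P)$ is convex, vanishes at 0 and tends to infinity. For fixed $0<w\le1$ we may therefore define $P_n$ as the unique root of
\begin{equation}
P_n-2c_n(P_n)=1/w .\label{root}
\end{equation}

\begin{lemma}\label{dual}
There is $\lambda$ with $1/(2wP_n)\le\lambda\le1/2$ and the following property. Every finite set of admissible vectors carries a law $\pi^*$ such that, for each $\theta$ in the set,
\begin{equation}
\E_\theta\ln W_{\pi^*}\ge\lambda\|\theta\|^2-b,\qquad b=\Big(\lambda P_n-\frac1{2w}\Big)\ell\ge0 .\label{kkt}
\end{equation}
\end{lemma}

\begin{proof}
Let $s\ge0$ be the slope of a tangent to $c_n$ at $P_n$, and $\lambda=\frac12-s$. Then $2\lambda$ is the slope of a tangent to $P-2c_n(P)$, so convexity gives $2\lambda P_n\ge1/w$.

Let $\pi^*$ maximize $I(\pi)-s\E_\pi\|\theta\|^2$ on the finite set. The maximum is at most $(c_n(P_n)-sP_n)\ell=b$. The derivative toward a point mass at $\theta$ cannot be positive. This gives $D(G_\theta\|G_{\pi^*})-s\|\theta\|^2\le b$, which is the usual condition for capacity~\cite{ga}. Finally, $\E_\theta\ln W_{\pi^*}=\frac12\|\theta\|^2-D(G_\theta\|G_{\pi^*})$.
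\end{proof}

\begin{lemma}\label{bounds}
(i) $\limsup_nc_n(P)\le(1+P)/6$.

(ii) $c_n(1.31)\ge0.16$ for all large $n$.

(iii) $c_n(P)/P\to0$ as $P\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
(i) Let $Q$ be the law under which $Y_k$, given $Y_1,\dots,Y_{k-1}$, is normal with mean and variance
\[
\widehat Y_k=\frac2{k(2k-1)}\sum_{i<k}iY_i,\qquad v_k=\frac{2k+1}{2k-1}.
\]
Put $e_k(\theta)=\E_\theta(Y_k-\widehat Y_k)$. We have $\prod_kv_k=2n+1$ and
\[
\frac{\mathrm{Var}_\theta(Y_k-\widehat Y_k)}{v_k}
=\frac{2k-1}{2k+1}+\frac{2(k-1)}{3k(2k+1)}\le1-\frac4{3(2k+1)} .
\]
Hence
\[
2D(G_\theta\|Q)\le\frac\ell3+O(1)+B(\theta,\theta),\qquad
B(\theta,\theta')=\sum_k\frac{e_k(\theta)e_k(\theta')}{v_k}.
\]
Let $\mathbf 1_a$ be the indicator of $\{1,\dots,a\}$. Then $e_k(\mathbf 1_a)$ equals $k/(2k-1)$ for $k\le a$, and $-a(a+1)/(k(2k-1))$ for $k>a$. For $a\le a'$, summation gives
\[
B(\mathbf 1_a,\mathbf 1_{a'})=\frac{a(a+1)}{4(a'+\frac12)}
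+\sum_{a'<k\le n}\frac{a(a+1)a'(a'+1)}{k^2(4k^2-1)}
\le\frac{a(a+1)}{3(a'+\frac12)}\le\frac a3+\frac16 .
\]
Here we used $12/(k^2(4k^2-1))\le(k-\frac12)^{-3}-(k+\frac12)^{-3}$. A decreasing $\theta$ is a nonnegative combination of the $\mathbf 1_a$, and $\mathbf 1_a\cdot\mathbf 1_{a'}=a$. Therefore
\[
B(\theta,\theta)\le\|\theta\|^2/3+\theta_1^2/6 .
\]
To remove the last term, fix $q$. The first $q$ coordinates carry information at most $\frac q2\ln(1+\ell^4)=o(\ell)$. The others are unchanged if $\theta_u$ is replaced by $\min(\theta_u,\theta_q)$, and $\theta_q^2\le\|\theta\|^2/q$. Applying Eq.~(\ref{info}) to the modified vector gives $\limsup c_n(P)\le(1+P)/6+P/(12q)$. Now let $q\to\infty$.

(ii) Let $J=\lfloor\log_4n\rfloor$. Let $\eta_1,\dots,\eta_J$ be independent, equal to $a=\sqrt{11.3}$ with probability $0.1$ and to 0 otherwise. Put $z_{J+1}=0$, $z_k=\eta_k+z_{k+1}/2$, and
\[
\theta_u=z_k/\sqrt{3\cdot4^{k-1}}\qquad(4^{k-1}\le u<4^k,\ k\le J),
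\]
with $\theta_u=0$ elsewhere. This vector is decreasing, and is admissible for large $n$. Also
\[
\E z_k^2\le4(\E\eta_1)^2+\tfrac43\mathrm{Var}\,\eta_1=1.808<1.31\ln4 .
\]
Given $\eta_{k+1},\dots,\eta_J$, the $k$-th stretch of $Y$ reveals $\eta_k$ plus a standard normal variable. By the chain rule, $I(\pi)$ is at least $J$ times the information in one such observation.

The binary entropy satisfies $H(p)\le2\ln2\,\sqrt{p(1-p)}$~\cite{to}. Apply this to the posterior probability of $\eta_k=a$ and average. The information in one observation is then at least
\[
H(0.1)-0.6\,(\ln2)\,e^{-a^2/8}>0.3250-0.1013>0.161\ln4 .
\]

(iii) By Lemma~\ref{round} with $F(y)=y^2$, the squared distance of $\theta$ from the vectors constant on blocks is at most $\|\theta\|^2/q$. These vectors form a space of dimension at most $q(\log_2n+2)\le5q\ell$. Hence
\[
c_n(P)\le\frac{5q}2\ln\Big(1+\frac P{5q}\Big)+\frac P{2q}
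\]
for every $q$, which proves the claim.
\end{proof}

By (i) and Eq.~(\ref{root}), $\limsup 2wP_n\le3+w$. By (ii), $P_n>1.31$ for large $n$, so that $2wP_n=2+4wc_n(P_n)\ge2+0.64w$.

The last lemma connects the Gaussian channel with Poisson counts.

\begin{lemma}\label{clt}
Consider a fixed number of independent Poisson counts with background means $\nu_k\to\infty$. Let $\pi$ be a law on a finite set of vectors $\theta$, and let the relative excesses $y(\theta)\ge0$ satisfy $\sqrt{\nu_k}\,y_k(\theta)\to\theta_k$. Put $W=\sum\pi(\theta)\Lambda_{y(\theta)}$. Under each $y(\theta)$, the quantities $\E W^\gamma$ for real $\gamma$, $\E\ln W$ and $\mathrm{Var}\ln W$ converge to those of $W_\pi$ under $G_\theta$.
\end{lemma}

\begin{proof}
Each $\ln\Lambda_{y(\theta')}$ is an affine function of the standardized counts, and this function converges to $\theta'\cdot Y-\|\theta'\|^2/2$. The standardized counts converge to $G_\theta$, together with their moment generating functions. Since $|\ln W|\le\max_{\theta'}|\ln\Lambda_{y(\theta')}|$, all the expectations converge.
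\end{proof}

\section{Threshold for prominent peaks}

Let $\mathcal P(C,w)$ be the set of peaks of width at most $M^w$ with $Z^2\ge C\ln M$. For $w=1$ the width is unrestricted. Statistics and tests may use auxiliary random numbers.

\begin{theorem}
For $0<w\le1$ the limit $C(w)=2w\lim_{n\to\infty}P_n$ exists. It satisfies
\[
2+0.64\,w\le C(w)\le3+w,\qquad\lim_{w\to0}C(w)=2 .
\]
The following statements hold for every sequence $\mu=\mu(M)\ge1$.

(a) If $C>C(w)$, there are a statistic $S$ and a constant $\kappa>0$ such that
\begin{equation}
\Pr\nolimits_0(S\ge1/p)\le p\quad\text{for all }M,\ \mu\text{ and }p>0,\label{level}
\end{equation}
and $\inf_{g\in\mathcal P(C,w)}\Pr_g(S\ge M^\kappa)\to1$ as $M\to\infty$.

(b) If $C<C(w)$, every sequence of tests satisfies
\[
\liminf_{M\to\infty}\Big[\Pr\nolimits_0(\text{peak declared})
+\sup_{g\in\mathcal P(C,w)}\Pr\nolimits_g(\text{no peak declared})\Big]\ge1 .
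\]
In particular, $C_*=C(1)$ lies between $2.64$ and $4$.
\end{theorem}

We prove (a) for $C>2w\liminf P_n$ in 1) and 2), and (b) for $C<2w\limsup P_n$ in 3). The two conclusions cannot hold for the same $C$, so the limit exists. Its bounds were obtained after Lemma~\ref{bounds}. The limit $w\to0$ follows from Lemma~\ref{bounds}(iii), because $P_n\ge1/w$ and $2wP_n(1-2c_n(P_n)/P_n)=2$.

\medskip
1) \emph{The statistic.} Choose a small $\epsilon>0$ and a large $q$. Then choose a large $n$ with $2wP_n$ close to its lower limit. These parameters stay fixed as $M\to\infty$. Put
\[
J=\lfloor\log_2(n/q)\rfloor,\qquad L=\lceil w\log_2M/J\rceil .
\]
For a trial top $m$, count positions from bin $m$ to the right and from bin $m-1$ to the left. Positions beyond the ends of the histogram are filled with independent Poisson counts of mean $\mu$.

On each side form the blocks of \S3. The levels $lJ\le j<(l+1)J$ make up \emph{group} $l$, for $l=0,\dots,L-1$. A group has $d=qJ\le2q\ell$ blocks. It consists of $q(2^J-1)\le n$ \emph{units} of $2^{lJ}$ bins, each with background mean $\nu=\mu2^{lJ}$.

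Let $\mathcal G$ be the set of nonnegative decreasing vectors $\theta$, indexed by these units, which are constant on blocks and have all $n\theta_u^2$ integer. We pad them with zeros to length $n$. To $\theta$ we attach the excess $y(\theta)\ge0$ defined by $2\nu h(y_u)=\theta_u^2$. Its squared significance is exactly $\|\theta\|^2$.

If $i_1,\dots,i_d$ are the values of $n\theta_u^2$ on the blocks, put $\omega(\theta)=\prod_k[(i_k+1)(i_k+2)]^{-1}$. Then $\sum\omega\le1$. For large $n$,
\begin{equation}
\ln\frac2{\omega(\theta)}\le\ln2+2d\ln(n\|\theta\|^2+2)\le\epsilon\|\theta\|^2
\quad\text{whenever }\|\theta\|>\ell^2.\label{weight}
\end{equation}
Let $\mathcal G_0$ be the finite set of admissible vectors in $\mathcal G$, and take $\pi^*$ on it from Lemma~\ref{dual}. The factor of the group is
\begin{equation}
V=\frac12\sum_{\theta\in\mathcal G_0}\pi^*(\theta)\Lambda_{y(\theta)}
+\frac12\sum_{\theta\in\mathcal G}\omega(\theta)\Lambda_{y(\theta)},\label{factor}
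\end{equation}
where the likelihood ratios involve only the bins of the group. The core is treated as one more group, with $q$ single bins as its units and blocks, and with only the second sum.

Let $S_m$ be the product of the factors on both sides of $m$, and define
\begin{equation}
S=\frac1M\sum_{m=1}^MS_m .
\end{equation}
Averaging likelihood ratios over positions is a known device~\cite{cw,rw}. The factors of $S_m$ are independent and have background mean at most 1. Thus $\E_0S\le1$, and Markov's inequality gives Eq.~(\ref{level}).

\medskip
2) \emph{Its power.} Let $g\in\mathcal P(C,w)$ have its top at $m$. Since $S$ increases with every count, it suffices to treat a smaller excess.

First scale $g$ down until $Z^2=C\ln M$. Next replace it by $\bar g$ on each side. Finally, in each group, round the values $2\nu h(\bar g_u)$ down to multiples of $1/n$. The last step costs at most 1 per group in $Z^2$. The excess in each group is now $y(\theta)$ for some $\theta\in\mathcal G$. By Lemma~\ref{round} with $F=h$,
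\begin{equation}
(1-1/q)\,C\ln M-2L-2\le\sum_{\rm groups}\|\theta\|^2\le C\ln M .\label{energy}
\end{equation}
We bound $\ln V$ from below by a variable $T$, chosen in one of two ways.

Suppose that $\theta\in\mathcal G_0$ and $l\ge l_0$, where $l_0$ is a large constant. Let $T$ be the logarithm of the first term of Eq.~(\ref{factor}). Here $\nu\ge2^{l_0J}$, and $\sqrt\nu\,y(\theta)\to\theta$ as $\nu\to\infty$. Lemmas~\ref{dual} and \ref{clt} give
\[
\E T\ge\lambda\|\theta\|^2-b-1,\qquad\mathrm{Var}\,T=O(1).
\]

In all other cases put $T=\ln(\frac12\omega(\theta)\Lambda_{y(\theta)})$, so that $\E T=\frac12\|\theta\|^2-\ln(2/\omega(\theta))$. If $\|\theta\|>\ell^2$, Eq.~(\ref{weight}) gives $\E T\ge(\lambda-\epsilon)\|\theta\|^2$. There remain only the cores and the groups with $l<l_0$. Their number is bounded, and for each of them $\E T\ge\lambda\|\theta\|^2-O(1)$.

For the variances in these cases we use
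\[
(1+y)\ln^2(1+y)\le[2+\ln(1+y)]\,h(y).
\]
With $x=\ln(1+y)$ this reads $(x-2)e^x+x+2\ge0$, which is clear from the power series. Since $2h(y_u)\le C\ln M$, we get $\mathrm{Var}\,T=O(\|\theta\|^2\ln\ln M)$.

The variables $T$ are independent. Their sum has variance $O(\ln M\ln\ln M)$. By Eq.~(\ref{energy}), its mean is at least
\[
(\lambda-\epsilon)\big[(1-1/q)\,C\ln M-2L-2\big]-2L(b+1)-O(1).
\]
Now $L\ell/\ln M\to w\ell/(J\ln2)$, which is arbitrarily close to $w$ for large $n$. Inserting $b$ from Eq.~(\ref{kkt}), we find that the mean is at least
\[
\big[1+\lambda(C-2wP_n)-\epsilon'\big]\ln M-O(1).
\]
Here $\epsilon'$ is as small as we please, by the choice of $\epsilon$, $q$ and $n$. Moreover $\lambda\ge1/(2wP_n)\ge1/5$ for large $n$. Thus the bracket exceeds $1+2\kappa$ for some $\kappa>0$. Since $\ln S\ge\sum T-\ln M$, Chebyshev's inequality proves (a), uniformly in $g$.

\medskip
3) \emph{Peaks that cannot be found.} We construct a random peak whose likelihood ratio is close to a multiplicative cascade. The moment argument follows the ideas of Refs.~\cite{kp,lpp}. Cascades on trees were used for a different detection problem in Ref.~\cite{achz}.

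Choose a small $\epsilon>0$, and a large $n$ with $P_n$ close to its upper limit. Take a law $\pi$ in the definition of $c_n(P_n)$ with $I(\pi)\ge c_n(P_n)\ell-1$. Add a fixed nonnegative multiple of $(1,\dots,1)$ to $\theta$, so that $\E_\pi\|\theta\|^2=P_n\ell$. This leaves $I(\pi)$ unchanged, and $\theta_1\le2\ell^2$ for large $n$. In this part we put
\[
q=\lceil9\ell^4\rceil,\qquad R=4nq,\qquad J=\lfloor(w-2\epsilon)\log_RM\rfloor .
\]

The histogram contains $B\ge\frac12M^{1-w+2\epsilon}$ disjoint intervals of $R^J$ bins. We choose one at random as the first \emph{cell}, and set $g=0$ outside it.

Given a cell with background mean $\nu$, divide it into $R$ equal parts. Choose the next cell at random among the $R/2$ central parts. The rest of the given cell is called its \emph{shell}. On each side of the new cell, mark off $n$ consecutive blocks of $q$ parts. Draw $\theta^-$ and $\theta^+$ independently from $\pi$, and put
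\begin{equation}
g=\frac{1+\sqrt{4n}\,\theta^\pm_k}{\sqrt\nu}\ \text{ on the $k$-th block to the right or left},\label{shell}
\end{equation}
and $g=1/\sqrt\nu$ on the remainder of the shell.

We stop after $K=J-l_0$ steps, where $l_0$ is a large constant. On the last cell we put $g=1/\sqrt\nu$, with $\nu$ its own background mean. The values on a shell lie between $1/\sqrt\nu$ and $\sqrt{R/\nu}$, and the latter is the lower bound for the next cell. Hence $g$ is a peak, of width at most $M^w$.

The data in a shell enter through $2n+1$ counts, one for each block and one for the remainder. As $\nu\to\infty$, Lemma~\ref{clt} applies to them with the signal
\[
(\theta^-,\theta^+,0)+f,
\]
where $f\ge0$ is a fixed vector with $\|f\|\le1$. The contribution of the shell to $Z^2$ tends to the squared norm of this signal. For large $l_0$, the contributions are thus independent and bounded, with means at least $(2P_n-\epsilon)\ell$. Also $\ln R=\ell+O(\ln\ell)$. By Chebyshev's inequality, if $C<2w\limsup P_n$ and $\epsilon$ and $n$ are suitably chosen,
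\begin{equation}
\Pr\big(g\in\mathcal P(C,w)\big)\to1 .\label{member}
\end{equation}

Let $W$ be the likelihood ratio of one shell, averaged over $\theta^\pm$. Write $\E_1$ for expectation with the random peak present. The shift $f$ does not change the mutual information. By Eqs.~(\ref{info}) and (\ref{root}), in the Gaussian limit
\[
\E_1\ln W\le P_n\ell+\sqrt{2P_n\ell}+\tfrac12-2I(\pi)\le\ell/w+O(\sqrt\ell).
\]
In that limit $\gamma^{-1}\ln\E_1W^\gamma\to\E_1\ln W$ as $\gamma\to0$. So for large $n$ we can fix $0<\gamma<1$, and then $l_0$, such that every shell satisfies
\begin{equation}
\E_1W^\gamma\le\exp[\gamma\ell(1/w+\epsilon)].\label{moment}
\end{equation}

Now fix the first cell, and let $\mathcal L$ be the average of $\Lambda_{g'}$ over all peaks $g'$ constructed in it. Then $\E_0\mathcal L^{1+\gamma}=\E_1\mathcal L^\gamma$. Condition on the sequence of cells of the true peak $g$. Classify $g'$ by the number $k$ of initial choices of cell that it shares with $g$. This gives
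\begin{equation}
\mathcal L\le\sum_{k=0}^K(2/R)^k\,W_1\cdots W_k\,U_k .\label{spine}
\end{equation}
Here $W_i$ belongs to the $i$-th shell of $g$. The factor $U_k$ is the conditional average of the part of $\Lambda_{g'}$ inside the cell reached after $k$ steps. The variables $W_1,\dots,W_k,U_k$ are conditionally independent.

Let that cell have background mean $\nu$. If $k<K$, the peaks $g$ and $g'$ choose different parts of it. In any case, at each of its bins one of them is at most $\sqrt{R/\nu}$. Summation over the successive shells gives
\[
\mu\sum_{\rm cell}g_i\le\sqrt{R\nu}\sum_{j\ge0}R^{-j/2}\le2\sqrt{R\nu},
\]
and likewise for $g'$. Hence $\mu\sum_{\rm cell}g_ig_i'\le4R$. By Eq.~(\ref{cross}), the conditional mean of $U_k$ is at most $e^{4R}$.

Raise Eq.~(\ref{spine}) to the power $\gamma$, using the subadditivity of $x^\gamma$. Apply Jensen's inequality to $U_k$, and Eq.~(\ref{moment}) to each $W_i$. Since $R/2\ge n$ and $K\ell\le w\ln M$, we obtain
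\[
\E_0\mathcal L^{1+\gamma}\le e^{4R}\sum_{k=0}^Ke^{\gamma k\ell(1/w-1+\epsilon)}
=O\big(M^{\gamma(1-w+\epsilon)}\ln M\big).
\]

For pure background, the likelihood ratio $\bar{\mathcal L}$ of the whole construction is the average of $B$ independent copies of $\mathcal L$, each of mean 1. The von Bahr--Esseen inequality~\cite{vbe} states that $\E|\sum\zeta_i|^{1+\gamma}\le2\sum\E|\zeta_i|^{1+\gamma}$ for independent centred $\zeta_i$ and $0\le\gamma\le1$. Therefore
\[
\E_0|\bar{\mathcal L}-1|^{1+\gamma}
=O\big(B^{-\gamma}M^{\gamma(1-w+\epsilon)}\ln M\big)=O(M^{-\gamma\epsilon}\ln M)\to0 .
\]
The laws of the event with and without the random peak thus have total variation distance tending to zero. Together with Eq.~(\ref{member}), this proves (b). \hfill$\Box$

\section{Concluding remarks}

We have determined the significance at which a peak of arbitrary shape can be separated from apparent ones. It is $Z^2\simeq C_*\ln M$, with $2.64\le C_*\le4$. The constant refers to no mother wavelet and does not depend on the bin content $\mu\ge1$. It remains above 2 even if the width is restricted to a small power of $M$.

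Selection of large coefficients can miss peaks whose $Z^2$ is larger by a factor of order $\ln M$. Such peaks spread their significance over many levels, and are found only when the levels are combined, as in the statistic $S$.

The constant $C_*$ is characterized by Eq.~(\ref{root}), but we have no closed form for it. The background has been assumed known, and $S$ was designed for the proof rather than for fast evaluation. The bound (\ref{level}) holds for any number of bins, whereas the threshold is asymptotic. No data have been reanalysed here, and we draw no new conclusion about the individual JACEE events.

\end{document}
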